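\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{\rm\bf Remarks}
\newtheorem{definition}[theorem]{\rm\bf Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\del}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title{Variational chains and integrability\\ in Lagrangian contact geometry}
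\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse problem of the calculus of variations for the chains of an arbitrary Lagrangian contact structure.
Ma, Flood, Matveev and \v{Z}\'adn\'ik showed that, in the integrable case, chains are geodesics of a Kropina metric.
We prove that, at a point where integrability fails, no open set of chains consists of extremals of a non-degenerate Lagrangian.
No assumption is made on the form, signature or domain of the Lagrangian, or on the algebraic type of the torsion.
Thus chains are variational if and only if the structure is integrable, and the same holds for partially integrable almost CR structures.
We also show that sufficiently many chains determine a Lagrangian contact structure, whether it is integrable or not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Lagrangian contact (LC) structure on a manifold $M$ of dimension $2n+1$ is a splitting $\D=E\oplus F$ of a contact distribution into two Legendrian subbundles, see \cite{Takeuchi}.
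It is called integrable if both $E$ and $F$ are involutive.
Like its complex relative, a partially integrable almost CR structure, it carries a family of canonical curves called chains, one for each direction transverse to $\D$.
It is natural to ask whether chains are the extremals of some functional.

For integrable structures the answer is positive.
Cheng, Marugame, Matveev and Montgomery \cite{CMMM} realized CR chains as geodesics of a Kropina metric, i.e.\ of a quadratic form divided by a 1-form.
Ma, Flood, Matveev and \v{Z}\'adn\'ik \cite{MFMZ} did so for integrable LC structures.
Both proofs pass through the Fefferman space.
Without integrability the Fefferman construction does not preserve normality of the Cartan connection, and the argument breaks down.
This affects, for instance, all LC structures induced by non-flat projective structures of dimension at least three.

The closest result in the opposite direction is due to Makhmali and Sagerschnig \cite{MS}.
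They proved that the canonical \emph{orthopath} geometry of chains of a partially integrable almost CR structure is variational if and only if the structure is integrable.
An orthopath geometry prescribes, besides the paths, the conformal class of the vertical Hessian of the Lagrangian.
In the inverse problem of the calculus of variations \cite{Douglas,AT}, this Hessian is precisely the unknown.
The distinction matters for chains, since already the flat LC structure has Lagrangians whose Hessians are not conformal to one another, see Remarks \ref{rem}.
Generic path structures are not variational \cite{KM}, but this gives no information on a special family such as chains.

In this article we settle the unrestricted problem.
Theorem \ref{thm-equiv} states that \emph{a sufficiently big family of chains consists, locally, of extremals of a non-degenerate Lagrangian if and only if the LC structure is integrable}.
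The Lagrangian is only assumed to be smooth, and it may be defined on an arbitrarily narrow cone of directions.
The proof gives more.
By Theorem \ref{thm-main}, at a point of non-zero torsion, the Hessian of \emph{every} Lagrangian for chains vanishes on $E\times F$ and has the image of the torsion in its kernel.
The CR version is Theorem \ref{thm-CR}.

The argument is organized as follows.
In Section \ref{sec-chains} we write down the equation of chains, which is polynomial in the velocity, and the linear system that a Lagrangian has to satisfy.
In Section \ref{sec-Jacobi} we find the torsion in the leading term of the Jacobi endomorphism.
The classical Helmholtz conditions then yield two further equations, which show that the system has a regular singularity along the contact directions.
Section \ref{sec-expansion} is the core of the proof.
The given Lagrangian need not be defined anywhere near $\D$.
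Nevertheless, it has a formal expansion along $\D$ inside the module generated by its derivatives, and this expansion loses no information.
Here we adapt ideas from the theory of slopes and Fuchsian systems of $D$-modules \cite{Laurent,LMF,ACG} and use Gabber's involutivity theorem \cite{Gabber}.
The expansion is then analyzed to all orders.

Section \ref{sec-var} contains the conclusions.
There we also remove the integrability assumption from the two rigidity statements for chains in \cite{MFMZ}, which go back to \cite{CZ}.
Almost CR structures are discussed in Section \ref{sec-CR}.

\section{Chains and their Lagrangians}\label{sec-chains}

This section fixes the notation and derives the basic equations.
Our reference for parabolic geometries is \cite{CS}.
All considerations are local, and repeated indices are summed.

\subsection{An adapted gauge}
An LC structure has a regular normal Cartan connection with values in $\g=\mathfrak{sl}(n+2,\mathbb R)$, equipped with the contact grading $\g=\g_{-2}\oplus\dots\oplus\g_2$.
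The curvature component of homogeneity one consists of two tensors, $\wedge^2E\to F$ and $\wedge^2F\to E$.
They are the obstructions to the involutivity of $E$ and $F$, and they vanish for $n=1$; see \cite[Section 4.2.3]{CS}.
In a local gauge, we write the connection in blocks of sizes $1,n,1$ as
\[
\omega=\begin{pmatrix}
\omega^0_0&\omega^0_j&\omega^0_{n+1}\\
\theta^i&\omega^i_j&\omega^i_{n+1}\\
\sigma&\pi_j&\omega^{n+1}_{n+1}
\end{pmatrix},
\qquad E=\ker\langle\sigma,\pi_j\rangle,\quad F=\ker\langle\sigma,\theta^i\rangle .
\]
Gauge transformations with values in $\exp(\g_1\oplus\g_2)$ add an arbitrary combination of $\theta^i,\pi_j,\sigma$ to $\omega^0_0-\omega^{n+1}_{n+1}$.
So we may assume $\omega^0_0=\omega^{n+1}_{n+1}$.
With $\gamma^i_j=\omega^i_j-\delta^i_j\omega^0_0$, the structure equations give
\begin{equation}\label{eq-str}
\begin{aligned}
\dd\sigma&=\theta^i\wedge\pi_i,\\
\dd\theta^i+\gamma^i_j\wedge\theta^j&\equiv\tfrac12\wt N^{kli}\,\pi_k\wedge\pi_l \mod\sigma,\\
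\dd\pi_j-\gamma^k_j\wedge\pi_k&\equiv\tfrac12N_{klj}\,\theta^k\wedge\theta^l \mod\sigma .
\end{aligned}
\end{equation}
Here $N$ and $\wt N$ are the two torsion tensors.
We identify $F$ with $E^*$ and denote the pairing by a dot.
The forms $\gamma^i_j$ define a connection $\nabla$ on $E$, and hence on $F$ and on $\D$.

From $\dd^2\sigma=0$ we get $N_{[klj]}=0$.
For $a\in E$, define $N_a:E\to F$ and $\nu\in E^*$ by
\[
N_ay=N(a,y,\cdot),\qquad \nu(y)=a\cdot N_ay=N(a,y,a).
\]
Note that $\nu(a)=0$.
If $\nu=0$ for all $a$, then $N$ is totally skew, so $N=0$.

\subsection{The equation of chains}
Let $(T,X_i,X^i)$ be the frame dual to $(\sigma,\theta^i,\pi_i)$.
A direction transverse to $\D$ is spanned by a unique vector
\[
\xi=T+v,\qquad v=a+b,\quad a=a^iX_i\in E,\quad b=b_iX^i\in F .
\]
We use $(x,v)=(x,a,b)$ as coordinates on the space of such directions, and we put $\rho=a\cdot b$.
The contact directions lie at $v=\infty$.

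A chain is a curve having a lift to the Cartan bundle on whose tangent vectors the Cartan connection takes values in $\g_{-2}$.
Regard $\omega$ as a connection matrix on $\mathbb R^{n+2}$, with basis $e_0,e_i,e_{n+1}$.
Along a chain, the plane spanned by $e_0$ and its derivative is parallel, and so is the plane spanned by the covector $e^{n+1}$ and its derivative.
This property does not depend on the gauge.
For a curve with velocity $\xi$, the planes are $\langle e_0,\,e_{n+1}+a^ie_i\rangle$ and $\langle e^{n+1},\,e^0+b_je^j\rangle$.
Differentiating the second generators, we obtain
\begin{equation}\label{eq-chain}
\nabla_\xi a^i=\rho\, a^i-\omega^i_{n+1}(\xi),\qquad
\nabla_\xi b_j=-\rho\, b_j+\omega^0_j(\xi).
\end{equation}
Every transverse direction is tangent to a chain, so chains are exactly the solutions of \eqref{eq-chain}.
They are thus the projections of the integral curves of the vector field
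\begin{equation}\label{eq-Gamma}
\Gamma=\xi+\big(\rho a^i-\gamma^i_j(\xi)a^j-\omega^i_{n+1}(\xi)\big)\del_{a^i}
+\big(-\rho b_j+\gamma^k_j(\xi)b_k+\omega^0_j(\xi)\big)\del_{b_j}.
\end{equation}
The substitution $(\sigma,\theta,\pi)\mapsto(-\sigma,\pi,\theta)$ preserves the form of all these equations.
It exchanges $E$ with $F$ and $N$ with $\wt N$, and it sends $(a,b,\Gamma)$ to $(-b,-a,-\Gamma)$.
We refer to it as \emph{duality}.

\subsection{Lagrangians}

\begin{definition}
A \emph{Lagrangian} is a smooth function $L$ on an open cone in $TM\setminus 0$ that is positively homogeneous of degree one.
Its fiberwise Hessian at $\xi\in T_xM$ descends to a form on $T_xM/\langle\xi\rangle$.
We call $L$ \emph{non-degenerate} if all these forms are non-degenerate.
We call $L$ a \emph{Lagrangian for chains} if every arc of a chain with velocities in the cone satisfies the Euler--Lagrange equations of $L$.
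\end{definition}

Near a transverse direction, $L$ is encoded by the function $\ell(x,v)=L/\sigma$.
Under the identification $T_xM/\langle\xi\rangle\cong\D_x$, the Hessian is a non-zero multiple of $h=\del_v^2\ell$.
Let
\[
\eu_a=a\cdot\del_a,\qquad \eu_b=b\cdot\del_b,\qquad \eu=\eu_a+\eu_b
\]
be the Euler operators.
The Hilbert form of $L$ is
\[
\Theta=(\ell-\eu\ell)\,\sigma+\del_a\ell\cdot\theta+\del_b\ell\cdot\pi ,
\]
and $L$ is a Lagrangian for chains if and only if $\iota_\Gamma\dd\Theta=0$.
Evaluating on $X_i$ and $X^i$, we get the linear equations $U\ell=0$ and $W\ell=0$, where
\begin{equation}\label{eq-UW}
\begin{aligned}
U_i&=\Gamma\del_{a^i}-X_i+b_i(\eu-1)+\dd\theta(\xi,X_i)\cdot\del_a+\dd\pi(\xi,X_i)\cdot\del_b,\\
W^i&=\Gamma\del_{b_i}-X^i-a^i(\eu-1)+\dd\theta(\xi,X^i)\cdot\del_a+\dd\pi(\xi,X^i)\cdot\del_b .
\end{aligned}
\end{equation}
These operators have order two, and their coefficients are polynomial in $v$.

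We assign the \emph{bidegrees} $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$ to $a$, $b$, $\del_a$, $\del_b$, and the bidegree $(0,0)$ to functions of $x$ and to $\del_x$.
The \emph{degree} is the sum of the two entries.
Let $U^{(k)}$ and $W^{(k)}$ be the parts of degree $1-k$, for $k\ge0$.
The leading parts are
\begin{equation}\label{eq-UW0}
U^{(0)}=\rho(\eu_a-\eu_b)\del_a+b(\eu-1),\qquad
W^{(0)}=\rho(\eu_a-\eu_b)\del_b-a(\eu-1),
\end{equation}
and they satisfy
\begin{equation}\label{eq-contr}
a\cdot U^{(0)}=\rho(\eu_a-1)(\eu_a-\eu_b+1),\qquad
b\cdot W^{(0)}=\rho(\eu_b-1)(\eu_a-\eu_b-1).
\end{equation}
Expressions such as $\del_a^2\del_b^2u$ stand for the collection of all partial derivatives of that type.
We call $u$ \emph{split} if $\del_a\del_bu=0$.

\begin{lemma}\label{lem-UW}
\begin{enumerate}[(a)]
\item The operators $U^{(1)}$ and $W^{(1)}$ are sums of terms of bidegrees $(0,0)$, $(1,-1)$ and $(-1,1)$.
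The part of $U^{(1)}$ of bidegree $(1,-1)$ is $N(a,\cdot,\del_b)$.
\item If $u$ is split, then $\del_a^2\del_b^2Uu=\del_a^2\del_b^2Wu=0$. More precisely,
\[
\del_{a^k}\del_b^2\,U_iu=N_{kij}\,\del_b^2\del_{b_j}u .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is read off from \eqref{eq-str}, \eqref{eq-Gamma} and \eqref{eq-UW}.
In (b), the terms of $U_iu$ containing $\del_au$ are affine in $b$, because $\del_au$ does not depend on $b$.
The terms $X_iu$ and $b_iu$ are annihilated by $\del_a\del_b^2$.
In the remaining terms, $\del_bu$ is multiplied by coefficients whose only dependence on $a$ is through $N_{kij}a^k$.
The statement on $W$ follows by duality.
\end{proof}

\section{The Jacobi endomorphism}\label{sec-Jacobi}

Here we derive two additional equations for a Lagrangian for chains.
We first recall the relevant Helmholtz conditions, cf.\ \cite{Douglas,Sarlet,AT}, in a form which does not require non-degeneracy.
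Then we compute the highest terms of the Jacobi endomorphism.

\subsection{Helmholtz conditions}
A prime denotes the $\nabla$-covariant Lie derivative along $\Gamma$.
Thus $\eta'=\iota_\Gamma\dd^\nabla\eta$ for a $\D$-valued 1-form $\eta$ annihilating $\Gamma$.
Consider the $\D$-valued form
\[
\alpha=(y,z),\qquad y=\theta-a\sigma,\quad z=\pi-b\sigma .
\]
The components of $\alpha$ and $\alpha'$ form a basis of the annihilator of $\Gamma$.
Hence $\alpha''=A\alpha'+B\alpha$ for certain endomorphisms $A$ and $B$ of $\D$, depending on $(x,v)$.
Put $\DD\eta=\eta'-\frac12A\eta$, and extend $\DD$ to tensors by the Leibniz rule.
Then
\[
\DD^2\alpha=\Phi\alpha,\qquad \Phi=B+\tfrac14A^2-\tfrac12A' .
\]
The endomorphism $\Phi$ is the \emph{Jacobi endomorphism}.

\begin{lemma}\label{lem-Helm}
For a Lagrangian for chains, $\DD h=0$ and $h(\Phi\,\cdot,\cdot)$ is symmetric.
\end{lemma}

\begin{proof}
The form $\dd\Theta$ annihilates $\Gamma$, and its terms containing $\dd v$ are $h(\dd v\wedge\alpha)$.
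Therefore $\dd\Theta=h(\DD\alpha\wedge\alpha)+k(\alpha\wedge\alpha)$ with $k$ skew.
Its Lie derivative along $\Gamma$ vanishes, that is,
\[
(\DD h+2k)(\DD\alpha\wedge\alpha)+h(\Phi\alpha\wedge\alpha)+(\DD k)(\alpha\wedge\alpha)=0 .
\]
The first term gives $\DD h=0$ and $k=0$. The rest gives the symmetry.
\end{proof}

\subsection{The leading terms}
We write $O(k)$ for quantities which are polynomial in $v$ of degree at most $k$.
The covector $\nu$ is extended by zero on $F$.

\begin{prop}\label{prop-X}
The endomorphism $\Psi=(\DD-2\rho)(\DD+2\rho)(\DD+3\rho)\big(\Phi-\frac14\rho^2\operatorname{id}\big)$ satisfies
\[
\Psi=60\,\rho^3\,b\otimes\nu+O(8).
\]
\end{prop}

\begin{proof}
Put $p=\nabla a-a'\sigma$ and $q=\nabla b-b'\sigma$, and let
\[
\varsigma=\iota_\Gamma\dd\sigma=a\cdot z-b\cdot y,\qquad \chi=b\cdot p+a\cdot q .
\]
By \eqref{eq-chain}, $a'=\rho a+O(1)$ and $b'=-\rho b+O(1)$.
Together with \eqref{eq-str}, this gives
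\begin{align*}
y'&=p-\varsigma a+\wt N(b,z,\cdot)+O(0)\alpha, &
p'&=\rho p+\chi a-\rho\varsigma a+O(0)(p,q)+O(2)\alpha,\\
z'&=q-\varsigma b+N_ay+O(0)\alpha, &
q'&=-\rho q-\chi b+\rho\varsigma b+O(0)(p,q)+O(2)\alpha .
\end{align*}
The curvature of $\nabla$ enters only the terms $O(2)\alpha$.
Eliminating $p$ and $q$, we obtain
\[
A=A_0+A_1+O(0),\qquad B=B_0+B_1+O(2).
\]
Here $A_0,B_0$ are homogeneous of degrees $2,4$ and do not involve the torsion, while $A_1,B_1$ are homogeneous of degrees $1,3$ and are linear in $(N,\wt N)$.

We compute these four terms for $\wt N=0$, omitting the error terms.
We have
\[
\chi=b\cdot y'+a\cdot z'+2\rho\varsigma-\nu(y),\qquad
\varsigma'=\rho(a\cdot z+b\cdot y)+a\cdot z'-b\cdot y',
\]
and therefore
\begin{align*}
y''&=\rho y'+2(b\cdot y')a-2\rho(b\cdot y)a-\nu(y)a,\\
z''&=-\rho z'-2(a\cdot z')b-2\rho(a\cdot z)b+\nu(y)b+2\rho N_ay+N_ay' .
\end{align*}
In particular, $A_1=N_a$, and $A_0$ has the eigenvalues $3\rho$, $\rho$, $-\rho$, $-3\rho$ on
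\[
\langle a\rangle,\qquad E\cap\ker b,\qquad F\cap\ker a,\qquad \langle b\rangle,
\]
respectively.
A direct substitution gives
\[
B_0+\tfrac14A_0^2=\tfrac14\rho^2\operatorname{id},\qquad
A_0A_1+A_1A_0=-2\,b\otimes\nu,\qquad
A_0'=O(2),\qquad A_1'=\rho N_a+O(2).
\]
Hence the contribution of $N$ to the cubic part of $\Phi$ is
\[
-a\otimes\nu+\tfrac12\,b\otimes\nu+\tfrac32\rho N_a=\Phi_2+\Phi_3,
\]
where
\[
\Phi_2=-a\otimes\nu+\tfrac32(\rho N_a-b\otimes\nu),\qquad \Phi_3=2\,b\otimes\nu .
\]

On polynomial endomorphisms, $\DD$ raises the degree by at most two, with leading part $\DD_0=\rho(\eu_a-\eu_b)-\frac12[A_0,\cdot\,]$.
This commutes with multiplication by $\rho$.
The maps $a\otimes\nu$, $\rho N_a-b\otimes\nu$ and $b\otimes\nu$ vanish on $\langle a\rangle\oplus F$ and take values in $\langle a\rangle$, $F\cap\ker a$ and $\langle b\rangle$, respectively.
Their eigenvalues under $\DD_0$ are therefore
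\[
(3-\tfrac32+\tfrac12)\rho=2\rho,\qquad (1+\tfrac12+\tfrac12)\rho=2\rho,\qquad (1+\tfrac32+\tfrac12)\rho=3\rho .
\]
Thus $\DD_0\Phi_k=k\rho\,\Phi_k$ for $k=2,3$.
By duality, $\wt N$ contributes two terms $\Phi_{-2},\Phi_{-3}$ with the eigenvalues $-2\rho,-3\rho$.
So
\[
\Phi=\tfrac14\rho^2\operatorname{id}+\Phi_2+\Phi_3+\Phi_{-2}+\Phi_{-3}+O(2),
\]
and $\Psi=30\rho^3\Phi_3+O(8)$.
\end{proof}

\begin{corollary}\label{cor-rel}
Let $y_0$ be a section of $E$, and let $\ell$ represent a Lagrangian for chains.
Then both $\rho^3\nu(y_0)\,\eu_b(\eu_b-1)\ell$ and $\rho^3\nu(y_0)\,\eu_a\eu_b\ell$ are combinations of the entries of $\del_v^2\ell$ with coefficients $O(9)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem-Helm}, $h(\Psi y_0,Y)=h(y_0,\Psi Y)$ for all $Y$.
Take $Y=b$ and $Y=a$, both of which lie in $\ker\nu$.
It remains to note that $h(b,b)=\eu_b(\eu_b-1)\ell$ and $h(b,a)=\eu_a\eu_b\ell$.
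\end{proof}

\section{Expansion along the contact distribution}\label{sec-expansion}

Throughout this section, $\ell$ represents a Lagrangian for chains near a point $(x_0,v_0)$ with $N(x_0)\ne0$. In particular, $n\ge2$.
We replace all functions by their Taylor series at this point, so no analyticity is needed.
Our aim is to show that $\ell$ is split.

\subsection{The degree filtration}
Let $K$ be the field of fractions of $\mathbb C[[x-x_0]]$.
The rings of differential operators
\[
\A=K[v]\langle\del_x,\del_v\rangle\ \subset\ \Rr=K(v)\langle\del_x,\del_v\rangle
\]
act on the field of fractions of $\mathbb C[[x-x_0,v-v_0]]$, which contains $\ell$.
The degree of a rational function of $v$ is the degree of its numerator minus that of its denominator.
This extends the notion of degree to $\Rr$, and $\Rr_k$ denotes the space of operators of degree at most $k$.
We put
\[
\M=\Rr\ell,\qquad \M_k=\Rr_{k-1}\ell .
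\]

Choose $y_0$ with $\nu(y_0)\neq0$ in $K[a]$.
Then $\rho^3\nu(y_0)$ has degree $8$.
By Corollary \ref{cor-rel}, and by \eqref{eq-contr} together with $U\ell=W\ell=0$, each of the four operators
\begin{equation}\label{eq-four}
\eu_b(\eu_b-1),\qquad \eu_a\eu_b,\qquad (\eu_a-1)(\eu_a-\eu_b+1),\qquad(\eu_b-1)(\eu_a-\eu_b-1)
\end{equation}
acts on $\ell$ in the same way as some operator of \emph{negative degree} and of \emph{order at most two}.
Since
\[
\eu-1=\eu_a\eu_b-\eu_b(\eu_b-1)-(\eu_b-1)(\eu_a-\eu_b-1),
\]
we have $(\eu-1)\ell\in\M_0$.
For $P\in\Rr_k$ we have $[\eu,P]-kP\in\Rr_{k-1}$. It follows that
\begin{equation}\label{eq-eigen}
(\eu-k)\M_k\subset\M_{k-1}\qquad\text{for all }k\in\mathbb Z .
\end{equation}

\subsection{The filtration is separated}
For a general system, an element may lie in all $\M_k$ without being zero. The function $\ell=e^{v}$ of one variable is an example.
The bound on the order after \eqref{eq-four} is a Fuchsian condition in the spirit of \cite{LMF}, and we show that it excludes such behavior.
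The proof varies the weights, as in the theory of slopes \cite{Laurent,ACG}.
It uses the following theorem of Gabber \cite[Theorem II]{Gabber}.

\begin{quote}
Let $S$ be a $\mathbb Q$-algebra with a central element $t$ such that $t^2=0$ and $S/tS$ is commutative and Noetherian.
Let $V$ be a finitely generated $S$-module.
Suppose that multiplication by $t$ induces bijections $S/tS\to tS$ and $V/tV\to tV$.
Then the radical of the annihilator of $V/tV$ in $S/tS$ is closed under the Poisson bracket defined by $[f,g]=t\{f,g\}$.
\end{quote}

\begin{lemma}\label{lem-Nak}
If $u\in\A\ell$ and $u\in\Rr_{-1}u$, then $u=0$.
\end{lemma}

\begin{proof}
Let $I\subset\A$ be the annihilator of $u$.
The monomials $v^\lambda\del^\beta$ form a left $K$-basis of $\A$.
For real $\kappa>0$, we give a monomial the weight
\[
w_\kappa=\text{degree}+\kappa\cdot\text{order}.
\]
The associated graded ring is the commutative ring $K[v,\zeta]$, where $\zeta=(\zeta_x,\zeta_v)$ are the symbols of $(\del_x,\del_v)$.
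Let $\ini_\kappa(P)$ be the part of highest weight of an operator $P$, and let $\ini_\kappa(I)$ be the ideal spanned by these parts for $P\in I$.

Let $\mathcal P$ be the set of $\kappa>0$ such that $\ini_\kappa(P)$ is a non-zero element of $K[v]$ for some $P\in I$.
This set is open.
It contains all small $\kappa$, as we see by clearing denominators in the relation $u\in\Rr_{-1}u$.
Let $\kappa_0\in(0,\infty]$ be maximal with $(0,\kappa_0)\subset\mathcal P$.
If $\kappa_0$ is finite, then $\kappa_0\notin\mathcal P$.

\smallskip\noindent\emph{Step 1. Passing to the limit $\kappa\to\kappa_0$.}
Let $\prec_\kappa$ compare monomials by $w_\kappa$ and then lexicographically.
For finite $\kappa_0$, let $\prec_*$ compare them by $w_{\kappa_0}$, then by the negative of the order, and then lexicographically.
For $\kappa_0=\infty$, let $\prec_*$ compare them by order, then by degree, and then lexicographically.
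On any finite set of monomials, $\prec_\kappa$ agrees with $\prec_*$ for all $\kappa<\kappa_0$ close to $\kappa_0$.
Commuting two factors replaces $v^c\del_{v^c}$ or $\del_x$ by an element of $K$, which lowers a monomial in each of these orderings.
Hence leading monomials are multiplicative.

Let $I_m$ be the finite-dimensional space of elements of $I$ whose monomials have length $|\lambda|+|\beta|\le m$.
For an ordering $\prec$ as above, let $\Sigma(\prec)$ be the set of all triples $(\lambda,\beta,m-|\lambda|-|\beta|)$ such that $v^\lambda\del^\beta$ is the leading monomial of an element of $I_m$.
This set is stable under adding vectors with non-negative integer entries, and it has exactly $\dim_KI_m$ elements of length $m$.
By Dickson's lemma, $\Sigma(\prec_*)$ is generated by the triples of finitely many operators.
For $\kappa<\kappa_0$ close to $\kappa_0$, these operators have the same leading monomials with respect to $\prec_\kappa$.
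Thus $\Sigma(\prec_*)\subset\Sigma(\prec_\kappa)$, and equality follows by counting.

Since $\kappa\in\mathcal P$, we conclude that some $P\in I$ has a $\prec_*$-leading monomial of order zero.
If $\kappa_0=\infty$, then $P$ is a non-zero polynomial, so $u=0$.
Suppose that $\kappa_0$ is finite. Then
\begin{equation}\label{eq-g}
\ini_{\kappa_0}(P)=g_0+g_1+\dots+g_m,\qquad g_0\ne0,
\end{equation}
where $g_k$ has order $k$. The non-zero $g_k$ are homogeneous of pairwise distinct degrees.
We will show that $\kappa_0\in\mathcal P$, which is a contradiction.
If $\kappa_0$ is irrational, then $g_0$ is the only term in \eqref{eq-g} and we are done.

\smallskip\noindent\emph{Step 2. Rational $\kappa_0$.}
Let $J$ be the radical of the ideal generated by $\ini_{\kappa_0}(I)$ in $K(v)[\zeta]$.
We claim that $J$ is closed under the standard Poisson bracket.
Multiply the weights by the denominator of $\kappa_0$, and let $d$ be its numerator.
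The Rees ring of the resulting integer filtration of $\A$ is Noetherian.
It is generated by $K$, $v$, $\del$ and a central element $s$, with the relations $[\del_{v^c},v^c]=s^d$ and $[\del_x,f]=s^d\,\del f/\del x$ for $f\in K$.
Apply Gabber's theorem, with $t=s^d$, to this ring and to the Rees module of $\A u$, both taken modulo $s^{2d}$.
The radical in question is generated by $s$ and the radical of $\ini_{\kappa_0}(I)$.
Setting $s=0$ and inverting the polynomials in $v$ proves the claim.

Next we show that $J$ contains the symbol $\tau=\tau_a+\tau_b$ of $\eu=\eu_a+\eu_b$.
Define $J_\ell$ in the same way as $J$, with $\ell$ in place of $u$.
The first and the third operator in \eqref{eq-four} give relations for $\ell$ whose parts of highest weight are $\tau_b^2$ and $\tau_a(\tau_a-\tau_b)$, up to polynomial factors.
Hence $\tau_a,\tau_b\in J_\ell$.
Moreover, $J_\ell\subset J$.
Indeed, the Rees ring is Noetherian, so the filtration induced on the submodule $\A u\subset\A\ell$ is good, and the radical of the annihilator of the graded module does not depend on the choice of a good filtration.

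The derivation $\{\tau,\cdot\,\}$ therefore preserves $J$.
It multiplies each homogeneous element by its degree.
So it separates the terms in \eqref{eq-g}, and $g_0\in J$.
Since $g_0$ is invertible in $K(v)$, the ideal $\ini_{\kappa_0}(I)$ contains a non-zero polynomial in $v$, and hence a homogeneous one.
This means that $\kappa_0\in\mathcal P$.
\end{proof}

\begin{prop}\label{prop-sep}
The intersection of all $\M_k$ is zero.
\end{prop}

\begin{proof}
The rational functions of degree at most zero form a discrete valuation ring with the uniformizer $\varepsilon=1/a^1$.
The ring $\Rr_0$ is generated over it by the derivations $\del_x$ and $a^1\del_v$, so it is Noetherian. Also, $\Rr_k=\varepsilon^{-k}\Rr_0$.
The intersection in question is an $\Rr$-submodule contained in the Noetherian $\Rr_0$-module $\M_1$.
For an element $u$ of it, the increasing chain $\Rr_ku$ thus stabilizes.
Multiplying by a power of $\varepsilon$, we get $\Rr_0u=\Rr_{-1}u$.
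We may assume that $u\in\A\ell$, after multiplying $u$ by a polynomial at the outset.
Then $u=0$ by Lemma \ref{lem-Nak}.
\end{proof}

Consequently, $\M$ embeds in its completion $\wh\M=\varprojlim\M/\M_k$, which is again an $\Rr$-module.
By \eqref{eq-eigen}, $\eu$ is diagonalizable on each quotient $\M_k/\M_j$, with the distinct eigenvalues $j+1,\dots,k$ on the graded pieces.
So every element of $\M_k$ has a unique expansion $\sum_{j\le k}u_j$ in $\wh\M$ with $\eu u_j=ju_j$.
In particular,
\[
\ell=\ell_1+\ell_0+\ell_{-1}+\cdots,
\]
and the Euler--Lagrange equations become
\begin{equation}\label{eq-rec}
U^{(0)}\ell_j=-\sum_{k\ge1}U^{(k)}\ell_{j+k},\qquad
W^{(0)}\ell_j=-\sum_{k\ge1}W^{(k)}\ell_{j+k}.
\end{equation}

\subsection{Bihomogeneous components}
An element $m\in\wh\M$ has \emph{bidegree} $(r,s)$ if $\eu_am=rm$ and $\eu_bm=sm$.
For such $m$, the elements
\begin{equation}\label{eq-rs}
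\begin{aligned}
U^{(0)}m&=(r-s-1)\rho\,\del_am+(r+s-1)mb,\\
W^{(0)}m&=(r-s+1)\rho\,\del_bm-(r+s-1)ma
\end{aligned}
\end{equation}
have the bidegrees $(r,s+1)$ and $(r+1,s)$.

\begin{lemma}\label{lem-bi}
Each $\ell_j$ is a finite sum of elements $\ell_{r,s}$ of integer bidegrees $(r,s)$, where $r+s=j$.
The element $\ell_1$ is split.
\end{lemma}

\begin{proof}
On elements of degree $j$, the operators \eqref{eq-contr} equal
\[
\rho(\eu_a-1)(2\eu_a+1-j)\qquad\text{and}\qquad\rho(j-1-\eu_a)(2\eu_a-j-1).
\]
For $j=1$, \eqref{eq-rec} gives $\eu_a(\eu_a-1)\ell_1=0$, so $\ell_1=\ell_{1,0}+\ell_{0,1}$.
Then \eqref{eq-rs} gives $\del_b\ell_{1,0}=0$ and $\del_a\ell_{0,1}=0$.
For $j\le0$, the two polynomials in $\eu_a$ are coprime, and the claim follows from \eqref{eq-rec} by descending induction.
\end{proof}

We will use the following consequences of the Euler identities, together with their duals.
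Let $u$ have bidegree $(r,s)$ and satisfy $\del_a^2\del_b^2u=0$.
\begin{enumerate}[(E1)]
\item If $s\notin\{0,1\}$, then $\del_a^2u=0$.
In this case $u=0$ for $r\notin\{0,1\}$, and $\del_au=0$ for $r=0$.
\item If $r=0$, then $\del_a\del_b^2u=0$. If $r=s=0$, then $\del_a\del_bu=0$.
\end{enumerate}

\begin{lemma}\label{lem-nonres}
Let $m$ have an integer bidegree $(r,s)$ with $r+s\le0$, and suppose that
\[
\del_a^2\del_b^2\,U^{(0)}m=\del_a^2\del_b^2\,W^{(0)}m=0 .
\]
If $(r,s)\ne(0,0)$, then $m$ is split.
If $(r,s)=(0,0)$, then $\del_a^2\del_b^2(\rho m)=0$.
\end{lemma}

\begin{proof}
For $(r,s)=(0,0)$ we have $U^{(0)}m=-\del_a(\rho m)$, and (E2) applies.
Otherwise we may assume by duality that $s\le r$, so $s\le-1$.
We use \eqref{eq-contr} and \eqref{eq-rs} in each of three cases.

Let $r\notin\{-1,0\}$.
Then $W^{(0)}m=0$ by (E1), so $(s-1)(r-s-1)m=0$.
If $r\neq s+1$, then $m=0$.
If $r=s+1$, then $r\le-2$, so $U^{(0)}m=0$ by (E1), and $2(r-1)m=0$.

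Let $r=0$.
If $s=-1$, then $U^{(0)}m=-2mb$, and (E2) gives $\del_a\del_{b_j}(mb_i)=0$.
Taking $i\ne j$ shows that $m$ is split.
If $s\le-2$, then $\del_aU^{(0)}m=0$ by (E1).
Differentiating $a\cdot U^{(0)}m=(s-1)\rho m$ gives $U^{(0)}m=(s-1)(\rho\,\del_am+mb)$.
Comparison with \eqref{eq-rs} yields $2s\rho\,\del_am=0$.

Let $r=-1$.
If $s\le-2$, then $U^{(0)}m=0$ by (E1), so $2sm=0$.
If $s=-1$, then $\del_bU^{(0)}m=0$ by the dual of (E1).
So $\rho m=-\frac12\,a\cdot U^{(0)}m$ does not depend on $b$, and dually it does not depend on $a$.
Now $U^{(0)}m=-2(\rho m)\,b/\rho$.
For $n\ge2$, this is independent of $b$ only if $m=0$.
\end{proof}

The bidegree $(0,0)$ is a true resonance, and it is the torsion that removes it.

\begin{lemma}\label{lem-res}
Let $m$ have bidegree $(0,0)$.
If $\del_a^2\del_b^2(\rho m)=0$ and $\del_a^2\,N(a,\cdot,\del_bm)=0$, then $m$ is split.
\end{lemma}

\begin{proof}
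Put $\mu^j=\del_{b_j}m$. We have to show that $\mu$ does not depend on $a$.
The kernel $\mathcal C$ of $\del_a$ in $\wh\M$ is a vector space over $K(b)$, stable under $\del_b$.
An element annihilated by a power of $\del_a$ is, in a unique way, a polynomial in $a$ with coefficients in $\mathcal C$.
By assumption and homogeneity, both $N(a,\cdot,\mu)$ and
\begin{equation}\label{eq-C}
C^{ij}=\del_{b_i}\del_{b_j}(\rho m)=a^i\mu^j+a^j\mu^i+\rho\,\del_{b_i}\mu^j
\end{equation}
are linear forms in $a$.

Let $n=2$.
Then $N(a,y,\cdot)=\det(a,y)\lambda$ with $0\ne\lambda\in K^2$.
Both $a^1(\lambda\cdot\mu)$ and $a^2(\lambda\cdot\mu)$ are linear in $a$, so $\lambda\cdot\mu\in\mathcal C$.
Also, $b\cdot\mu=\eu_bm=0$.
As $\lambda$ and $b$ are linearly independent over $K(b)$, the claim follows.

Let $n\ge3$.
Put $Q=\nu(y_0)$, a non-zero quadratic form in $K[a]$, and $Z=N(a,y_0,\del_b)$.
Then $Z\rho=Q$, and $Zm$ is linear in $a$.
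The identity
\[
N(a,y_0,X_i)\,C^{ij}=\del_{b_j}Z(\rho m)=Q\mu^j+a^jZm+\rho\,\del_{b_j}Zm
\]
shows that $R=Q\mu$ is a quadratic form in $a$.
By \eqref{eq-C},
\begin{equation}\label{eq-R}
a^iR^j+a^jR^i+\rho\,\del_{b_i}R^j\equiv0\mod Q .
\end{equation}

Let $H\subset K(b)^n$ be the hyperplane $a\cdot b=0$.
The polynomials $\rho$ and $Q$ are coprime, so $Q|_H\neq0$.
We need the following observation.
If $S^j$ are polynomials on $H$ and $Q$ divides all $ka^iS^j+a^jS^i$, for some integer $k\ge1$, then $Q$ divides all $S^j$.
Indeed, taking $i=j$ shows that $Q$ divides each $a^iS^i$ (no summation), and hence each $(a^i)^2S^j$.
The functions $a^i$ have no common factor on $H$, because $\dim H\ge2$.

Restricting \eqref{eq-R} to $H$, we get $R=Qc$ on $H$ for some $c\in\mathcal C^n$.
Suppose that $R\ne Qc$.
Then $R=Qc+\rho^kS$, where $k\in\{1,2\}$, $S$ has degree $2-k$ in $a$, and $S|_H\ne0$.
Substituting in \eqref{eq-R} and cancelling $\rho^k$, we obtain
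\[
(k+1)a^iS^j+a^jS^i+\rho\,\del_{b_i}S^j\equiv0\mod Q .
\]
By the observation, $Q$ divides $S$ on $H$.
This is impossible, since the degree of $S$ is less than two.
Hence $\mu=c$.
\end{proof}

\begin{prop}\label{prop-split}
The series $\ell$ is split, and $N_{kij}\,\del_{b_j}\del_v\ell=0$.
\end{prop}

\begin{proof}
We show by descending induction that every $\ell_j$ is split.
The case $j=1$ is in Lemma \ref{lem-bi}.
Let $j\le0$, and suppose that all $\ell_i$ with $i>j$ are split. Then so are their bihomogeneous components.
By \eqref{eq-rec} and Lemma \ref{lem-UW}(b), each component of $\ell_j$ satisfies the assumptions of Lemma \ref{lem-nonres}.
This completes the step, except for the component $m=\ell_{0,0}$, for which we know that $\del_a^2\del_b^2(\rho m)=0$.

For this component we use \eqref{eq-rec} with $j=-1$.
Take the part of bidegree $(2,-2)$ of the second equation and the part of bidegree $(1,-1)$ of the first one, and apply $\del_a^2\del_b^2$.
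Since $\ell_1$ and $\ell_0-m$ are split, they do not contribute.
By Lemma \ref{lem-UW}(a), we are left with
\[
\del_a^2\del_b^2\,W^{(0)}\ell_{1,-2}=0,\qquad
\del_a^2\del_b^2\big(U^{(0)}\ell_{1,-2}+N(a,\cdot,\del_bm)\big)=0 .
\]
By (E1), the first equation gives $W^{(0)}\ell_{1,-2}=0$, so $\ell_{1,-2}=0$ by \eqref{eq-contr}.
By (E1) again, the second one then gives $\del_a^2N(a,\cdot,\del_bm)=0$.
So $m$ is split by Lemma \ref{lem-res}.

Thus $\del_a\del_b\ell=0$ in $\wh\M$, and hence in $\M$ by Proposition \ref{prop-sep}.
Now Lemma \ref{lem-UW}(b) and $U\ell=0$ show that $u=N_{kij}\del_{b_j}\del_b\ell$ does not depend on $b$. It does not depend on $a$ either, so $\eu u=0$.
But $u\in\M_{-1}$, so its expansion has only terms of negative degree.
Hence $u=0$.
\end{proof}

\section{Variationality and rigidity of chains}\label{sec-var}

We now return to smooth objects and draw the geometric conclusions.

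\subsection{The inverse problem}

\begin{theorem}\label{thm-main}
Let $L$ be a Lagrangian for the chains of an LC structure, defined near a vector $\xi\in T_xM\setminus\D_x$.
Suppose that at least one of the torsion tensors $N:\wedge^2E\to F$ and $\wt N:\wedge^2F\to E$ is non-zero at $x$.
Then the Hessian $h$ of $L$ at $\xi$, regarded as a form on $\D_x$, satisfies
\[
h(E_x,F_x)=0,\qquad \operatorname{im}N_x\oplus\operatorname{im}\wt N_x\subset\ker h .
\]
In particular, $h$ is degenerate.
\end{theorem}

\begin{proof}
If $N_x\neq0$, apply Proposition \ref{prop-split} to the Taylor series of $\ell$ at the direction of $\xi$, and take the constant terms.
This gives $h(E_x,F_x)=0$ and $\operatorname{im}N_x\subset\ker h$.
If $\wt N_x\ne0$, apply the dual statement.
\end{proof}

Following \cite{CMMM}, we call a family of curves \emph{sufficiently big} if, at each point, their tangent vectors contain a non-empty open subset of the tangent space.
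By a \emph{Kropina metric} we mean a Lagrangian $g(\xi,\xi)/\beta(\xi)$, where $\beta$ is a nowhere vanishing 1-form and the quadratic form $g$ is non-degenerate on $\ker\beta$.
Its Hessian at $\xi$ is a non-zero multiple of $g|_{\ker\beta}$, so it is non-degenerate.

\begin{theorem}\label{thm-equiv}
For an LC structure on $M$, the following conditions are equivalent.
\begin{enumerate}[(a)]
\item The structure is integrable.
\item Locally, $M$ is the leaf space of a nowhere vanishing null conformal Killing field of a conformal manifold, and the chains are the projections of the null-geodesics not perpendicular to this field.
\item Locally, the chains are the geodesics of a Kropina metric.
\item Locally, there is a non-degenerate Lagrangian having a sufficiently big family of chains among its extremals.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is \cite[Theorem 4.6]{MFMZ}, where the conformal manifold is the Fefferman space.
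The implication (b)$\Rightarrow$(c) is the Fermat principle \cite[Theorem 2.1]{CMMM}, applied to a metric in the conformal class for which the field is Killing.
The implication (c)$\Rightarrow$(d) is obvious.

Assume (d), and let $V\subset M$ be a small open set.
The transverse directions over $V$ in the domain of $L$ have a countable base of boxes $V_m\times B_m$ in the coordinates $(x,v)$; we treat the two signs of $\sigma$ separately.
Let $Z_m$ be the set of $x\in V_m$ such that $U\ell=W\ell=0$ on $\{x\}\times B_m$.
It is closed in $V_m$, and these sets cover $V$ by assumption.
By Baire's theorem, some $Z_m$ has interior points.
Over its interior, $L$ restricts to a non-degenerate Lagrangian for chains, so $N=\wt N=0$ there by Theorem \ref{thm-main}.
Thus the torsion vanishes on a dense subset of $M$, and (a) follows.
\end{proof}

\begin{remarks}\label{rem}
(i)
The LC structure induced by a projective structure of dimension $n+1\ge3$ is integrable only if the latter is flat, see \cite[Section 5.1]{MFMZ}.
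So its chains are variational only in the flat case, even when the projective structure is metrizable.

(ii)
Non-degeneracy cannot be omitted in Theorem \ref{thm-equiv}(d).
If the projective structure in (i) comes from a Riemannian metric, then chains project to geodesics by \cite[Proposition 5.5]{MFMZ}.
The pull-back $L_0$ of the Riemannian norm is therefore a Lagrangian for chains.
Its Hessian has rank $n$ and kernel $F$, in agreement with Theorem \ref{thm-main}.

(iii)
If the metric in (ii) is flat, we may add any multiple of $L_0$ to the Kropina metric.
This gives non-degenerate Lagrangians for chains whose Hessians are not conformal to one another.
So the conformal class of the Hessian, which is part of the data in \cite{MS}, is not determined by the chains.
\end{remarks}

\subsection{Chains determine the structure}
For integrable structures, the next statement is proved in \cite[Propositions 4.8 and 4.9]{MFMZ} by means of the Kropina metric, see also \cite{CZ}.
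By Theorem \ref{thm-equiv}, that tool is not available in general.
However, the idea of \cite{CMMM} of examining the pole of the acceleration along $\D$ can be applied directly to \eqref{eq-chain}.

\begin{prop}
If two LC structures, integrable or not, share a sufficiently big family of chains, then at each point they agree up to the exchange of $E$ and $F$.
A sufficiently big family of chains never consists of geodesics of an affine connection.
\end{prop}

\begin{proof}
Fix a point and local coordinates on $M$.
For a chain with an arbitrary parametrization, let $a$ and $b$ now be the components of $\dot x$ in $E$ and $F$.
By \eqref{eq-chain},
\[
\dot x\wedge\ddot x=\frac{a\cdot b}{\sigma(\dot x)}\;\dot x\wedge(a-b)+(\text{a cubic polynomial in }\dot x).
\]
The right-hand side is a rational function of $\dot x$, so it is determined by its values on any open set.
It has a simple pole along $\D$, with residue proportional to $(a\cdot b)\,a\wedge b$.
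This residue vanishes to at least second order exactly on $E\cup F$.
Hence the family determines $\D$ and the unordered pair $\{E,F\}$.
For geodesics of an affine connection, $\dot x\wedge\ddot x$ is a polynomial in $\dot x$.
\end{proof}

\section{Almost CR structures}\label{sec-CR}

A non-degenerate partially integrable almost CR structure of hypersurface type has a regular normal Cartan connection with values in a real form $\mathfrak{su}(p+1,q+1)$ of $\mathfrak{sl}(n+2,\mathbb C)$.
The curvature component of homogeneity one is the Nijenhuis tensor, see \cite[Section 4.2.4]{CS}.
Chains are defined as before.
The following result removes the condition on the Hessian from the theorem of Makhmali and Sagerschnig \cite{MS} quoted in the introduction.

\begin{theorem}\label{thm-CR}
For a non-degenerate partially integrable almost CR structure of hypersurface type and of any signature, the conditions (a), (c) and (d) of Theorem \ref{thm-equiv} are equivalent.
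At a point where the Nijenhuis tensor is non-zero, its image lies in the kernel of the Hessian of every Lagrangian for chains, at all transverse directions.
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(c) is \cite[Theorem 1.1]{CMMM}, and (c)$\Rightarrow$(d) is obvious.
For the rest, write the Cartan connection as a complex matrix of the form used in Section \ref{sec-chains}.
The form $\omega^0_0-\omega^{n+1}_{n+1}$ is real, and it can again be removed by a real gauge transformation.
Then \eqref{eq-str} holds with $E=T^{1,0}M$ and $F=T^{0,1}M$, and $N,\wt N$ are the two conjugate components of the Nijenhuis tensor.

The form $\sigma$ is purely imaginary.
The normalization $\sigma(\xi)=1$ therefore makes $\xi$ and $\Gamma$ imaginary multiples of real vectors.
The functions $a$ and $b$ are complex affine coordinates on the real space of transverse directions, and $\del_a,\del_b$ are the corresponding Wirtinger derivatives.
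With this reading, the identities of Sections \ref{sec-chains} and \ref{sec-Jacobi} are unchanged.
The Taylor series of $\ell=L/\sigma$ is a complex power series in $x-x_0$ and $v-v_0$, so Section \ref{sec-expansion} applies as it stands.
We obtain the conclusion of Theorem \ref{thm-main} for the complexified Hessian, which proves the last statement.
The implication (d)$\Rightarrow$(a) then follows as in the proof of Theorem \ref{thm-equiv}.
\end{proof}

\end{document}
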